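# Non-commutative characteristic elements modulo pⁿ and a Brauer–Nesbitt theorem for K₁

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lim and Qin proved that an Eisenstein congruence modulo $\varpi$ gives a factorisation modulo $\varpi$ of non-commutative characteristic elements of Selmer groups, under a $\mu=0$ hypothesis. We prove the factorisation modulo the full power $\varpi^n$ of the Eisenstein congruence. We also allow positive $\mu$-invariants, with an explicit loss in the modulus. Both results follow from a theorem on Galois representations of any dimension whose Frobenius characteristic polynomials are congruent modulo $\varpi^n$. No congruence between lattices and no residual irreducibility is assumed.

## 1. Introduction

### 1.1. Notation

Let $p$ be an odd prime. Let $\mathcal O$ be the ring of integers of a finite extension $K/\mathbb Q_p$, with uniformiser $\varpi$ and residue field $k$. Unadorned tensor products are over $\mathcal O$, and $M^\vee$ is the Pontryagin dual of $M$.

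Let $F$ be a number field and $S$ a finite set of places containing those above $p\infty$. Put $\mathcal G=\operatorname{Gal}(F_S/F)$, and let $\mathcal G_v$ be the absolute Galois group of $F_v$. Let $F_\infty\subset F_S$ be a $p$-adic Lie extension of $F$ containing $F_{\rm cyc}$. Put
$$G=\operatorname{Gal}(F_\infty/F),\qquad H=\operatorname{Gal}(F_\infty/F_{\rm cyc}),\qquad \Lambda=\mathcal O[[G]].$$

Let $\Sigma$ be the set of $s\in\Lambda$ such that $\Lambda/\Lambda s$ is finitely generated over $\mathcal O[[H]]$. It is a two-sided Ore set of non-zero-divisors. A finitely generated left or right $\Lambda$-module is $\Sigma$-torsion exactly when it is finitely generated over $\mathcal O[[H]]$ [CFKSV, 2.3, 2.4]. Put $B=\Lambda_\Sigma$. Nakayama's lemma gives $\Sigma+\varpi\Lambda=\Sigma$, so $\varpi$ lies in the Jacobson radical of $B$.

The category $\mathfrak M_H(G)$ consists of the finitely generated $\Lambda$-modules $M$ such that $M/M[\varpi^\infty]$ is finitely generated over $\mathcal O[[H]]$.

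Suppose for this paragraph that $G$ has no element of order $p$, and fix $\gamma\in G$ lifting a topological generator of $G/H$. For a $\Lambda$-module $M$ finitely generated over $\mathcal O[[H]]$, the Burns–Venjakob element $\operatorname{ch}(M)\in K_1(B)$ is the class of the automorphism
$$b\otimes x\longmapsto b\otimes x-b\gamma^{-1}\otimes\gamma x\qquad\text{of } B\otimes_{\mathcal O[[H]]}M. \tag{1.1}$$
It is multiplicative in exact sequences [Bu, BV]. For $M\in\mathfrak M_H(G)$ we put $\operatorname{ch}(M)=\operatorname{ch}(M/M[\varpi^\infty])$. By Lemma 4.1 this is consistent and defines a homomorphism on $K_0(\mathfrak M_H(G))$. It is the analogue of the distinguished polynomial of $M$.

A *datum* is an $\mathcal O$-lattice $T$ with a continuous $\mathcal G$-action and $\mathcal G_v$-stable $\mathcal O$-direct summands $T_v^+$ for $v\mid p$. Put $T_v^+=0$ for $v\nmid p$, and
$$T_v^-=T/T_v^+,\qquad A=T\otimes K/\mathcal O,\qquad A_v^-=T_v^-\otimes K/\mathcal O.$$

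Let $S_0$ consist of the places above $p$ and the finite places $v\in S$ whose decomposition group $G_v\subset G$ has dimension one. Let $X(T)$ be the dual of the strict Selmer group
$$\ker\Big(H^1(F_S/F_\infty,A)\to\bigoplus_{v\in S_0}\operatorname{Coind}_{G_v}^GH^1(F_{\infty,v},A_v^-)\Big).$$
The other places of $S$ impose no condition, because there the absolute Galois group of $F_{\infty,v}$ has order prime to $p$.

The modules $E_v(T)=(\operatorname{Coind}_{G_v}^GA_v^-(F_{\infty,v}))^\vee$ are finitely generated over $\mathcal O[[H]]$, since $G_vH$ is open in $G$. Define
$$\theta(T)=\inf\{j\in\mathbb Z_{\ge0}:\ \varpi^jX(T)\text{ is finitely generated over }\mathcal O[[H]]\}.$$
Thus $\theta(T)=0$ is the usual "$\mu=0$" hypothesis. The condition $\theta(T)<\infty$ says that $X(T)\in\mathfrak M_H(G)$, which is what is needed to define characteristic elements. In that case put
$$\chi(T)=[X(T)]-[A(F_\infty)^\vee]+\sum_{v\in S_0}[E_v(T)]\in K_0(\mathfrak M_H(G)).$$
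If $G$ has no element of order $p$, put $\mathcal L(T)=\operatorname{ch}\chi(T)\in K_1(B)$. When $\theta(T)=0$, the image of $\mathcal L(T)$ in $K_1(B/\varpi)$ is the element $\tau(A)$ of Lim and Qin.

### 1.2. Previous results

Let $F=\mathbb Q$ and let $f_1,\dots,f_q,h$ be $p$-ordinary newforms. Put
$$T_f=T_{f_1}\otimes\dots\otimes T_{f_q},\qquad T_{f,p}^+=T_{f_1,p}^+\otimes T_{f_2}\otimes\dots\otimes T_{f_q}.$$
Suppose that $T_h/\varpi$ is reducible, and let $\xi_1,\xi_2$ lift its constituents. Lim and Qin [LQ, Theorem 4.1] prove
$$\mathcal L(T_f\otimes T_h)=\mathcal L(T_f(\xi_1))\,\mathcal L(T_f(\xi_2))\quad\text{in }K_1(B/\varpi). \tag{1.2}$$
They assume a weight inequality and a hypothesis which implies $\theta(T_f(\xi_i))=0$ [LQ, Lemma 3.3]. Their group $G$ has no element of order $p$, and their proof uses $\dim G\ge2$.

This extends a congruence modulo $\varpi$ over $\mathbb Q_{\rm cyc}$ due to Jha, Shekhar and Vangala [JSV], which follows the approach of Greenberg and Vatsal [GV]. The hypotheses of [JSV] include cotorsion of the Selmer group and the vanishing of a residual $H^2$.

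For positive $\mu$, Lim [L1, L2] compares $\mu$-invariants, the $\mathfrak M_H(G)$-property and $\mathcal O[[H]]$-ranks. He assumes an isomorphism of the two data modulo a high power of $\varpi$, together with further hypotheses.

To my knowledge, (1.2) is the best previous result on non-commutative characteristic elements at an Eisenstein prime.

### 1.3. New results

Call a datum $T$ *balanced* if
$$\operatorname{rk}T^{\mathcal G_v}=\tfrac12\operatorname{rk}T\ \text{ for all real }v,\qquad \sum_{v\mid p}[F_v:\mathbb Q_p]\operatorname{rk}T_v^+=\tfrac12[F:\mathbb Q]\operatorname{rk}T.$$
The datum $T_f$ is balanced, and its definition only needs $f_1$ to be ordinary. The Tate module of an abelian variety with good ordinary reduction above $p$ is also balanced.

If $U$ is a lattice with continuous $\mathcal G$-action, then $T_U=T\otimes U$ is a datum with local submodules $T_v^+\otimes U$. For lattices $U,U'$ of the same rank, write $U\equiv_nU'$ if the characteristic polynomials of $\operatorname{Frob}_v$ on them are congruent modulo $\varpi^n$ for all $v\notin S$.

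In comparing two data we sometimes assume:

**(N)** Either $\dim G\ge2$, or $H^0(F_\infty,A)$ and $H^0(F_\infty,T^\vee(1))$ are finite for both data.

**Theorem A.** *Let $T$ be balanced, let $U\equiv_nU'$ have rank $d$, and suppose that $\theta=\theta(T_U)$ is finite. Define $m$ by any one of the following rules.*

* *(a) If $\theta=0$, let $m=n$.*
* *(b) If $U=\bigoplus_iU_i$, with the $U_i/\varpi$ absolutely irreducible and pairwise non-isomorphic, let $m=n-\sum_i\theta(T_{U_i})$.*
* *(c) In general, let $m=n-2d^4\theta$. In this case conclusions 2 and 3 are asserted after a finite extension of $\mathcal O$, with $\varpi$ unchanged.*

*If $m>0$, then:*

1. *$X(T_{U'})$ lies in $\mathfrak M_H(G)$ and has the same $\mu$-invariant as $X(T_U)$ over every uniform open subgroup of $G$. In case (a), $\theta(T_{U'})=0$.*
2. *The Selmer complexes of $T_U$ and $T_{U'}$ (see §3) have characteristic elements $\xi,\xi'\in K_1(B[1/p])$ with $\xi'=\xi\cdot[u]$ for some $u\in1+\varpi^mB$. Here $G$ may have elements of order $p$.*
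3. *If $G$ has no element of order $p$ and (N) holds, then*
$$\mathcal L(T_{U'})=\mathcal L(T_U)\quad\text{in }K_1(B/\varpi^m).$$

**Corollary B.** *Let $F=\mathbb Q$, let $G$ have no element of order $p$, and let $\dim G\ge2$. Let $f_1,\dots,f_q,h$ be newforms of weights at least $2$, with $f_1$ ordinary at $p$. Suppose that continuous characters $\psi_1,\psi_2:\mathcal G\to\mathcal O^\times$ satisfy*
$$\operatorname{tr}(\operatorname{Frob}_\ell\mid T_h)\equiv(\psi_1+\psi_2)(\operatorname{Frob}_\ell)\pmod{\varpi^n}\qquad(\ell\notin S).$$
*Put $\theta_i=\theta(T_f(\psi_i))$. If $n>\theta_1+\theta_2$, then for every stable lattice $T_h$ the module $X(T_f\otimes T_h)$ lies in $\mathfrak M_H(G)$. Its $\mu$-invariant is the sum of those of the $X(T_f(\psi_i))$, and*
$$\mathcal L(T_f\otimes T_h)=\mathcal L(T_f(\psi_1))\,\mathcal L(T_f(\psi_2))\quad\text{in }K_1(B/\varpi^{\,n-\theta_1-\theta_2}).$$
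*Under the hypotheses of Lim and Qin we have $\theta_1=\theta_2=0$, so the equality holds modulo $\varpi^n$.*

The theorem of Lim and Qin is the case $n=1$, $\theta_1=\theta_2=0$.

**An unconditional example.** Take $p=5$, $E=X_1(11)$, $T=T_5E$ and $F_\infty=\mathbb Q(E[5^\infty])$. The strict Selmer group is the classical one [CG], and $\theta(T)=0$ by [CH]. Also $\theta(T(1))=0$, since $\mu_{5^\infty}\subset F_\infty$. By [Ma] (see the table in its introduction), there is a weight two newform $h$ of level $101$ with coefficients in $\mathbb Z_5$ and $a_\ell(h)\equiv1+\ell\pmod{25}$ for $\ell\neq101$. Hence $\mathcal L(T\otimes T_h)=\mathcal L(T)\mathcal L(T(1))$ in $K_1(B/25)$.

The factor that carries the local conditions can also vary. For a datum $M$ with coefficients in $k$, put
$$\delta(M)=\sum_{v\mid\infty}\dim M^{\mathcal G_v}-\sum_{v\mid p}[F_v:\mathbb Q_p]\dim M_v^+.$$

**Theorem C.** *Let $U,U'$ be data of rank $d$ with $U\equiv_nU'$. Assume the following.*

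* *For $v\mid p$, the $\mathcal G_v$-modules $(U_v^+\oplus U_v'^+)/\varpi$ and $(U_v^-\oplus U_v'^-)/\varpi$ have no common constituent.*
* *Each constituent $W$ of $U/\varpi$ is absolutely irreducible. With its induced local submodules, it satisfies $\delta(W\otimes V)=0$ for all simple $k[[G]]$-modules $V$. (The last condition holds if $W$ is balanced.)*

*Then Theorem A holds with $U,U',U_i$ in place of $T_U,T_{U'},T_{U_i}$.*

For commutative towers there is no loss in the modulus, and no cotorsion hypothesis is needed. We give a non-torsion module the characteristic ideal $0$.

**Theorem D.** *Let $G$ be a power of $\mathbb Z_p$, let $T$ be balanced, let $U\equiv_nU'$, and assume (N). Then the ideals $\operatorname{char}X(\cdot)\prod_{v\in S_0}\operatorname{char}E_v(\cdot)$ attached to $T_U$ and $T_{U'}$ have generators that are congruent modulo $\varpi^n\Lambda$.*

### 1.4. The method

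For $n=1$ one can pass to composition factors, as in [LQ]. This fails for $n\ge2$.

For example, the first congruence subgroup of $\mathrm{SL}_2(\mathbb Z_p)$ acts on $\mathbb Z_p^2$ with the same characteristic polynomials modulo $p^2$ as the trivial representation. Yet no stable lattice is unipotent upper triangular modulo $p^2$. If one were, every trace $\operatorname{tr}\prod_{i=1}^3(g_i-1)$ would be divisible by $p^4$. But the elements $1+pE_{12}$, $1+pE_{21}$ and $\operatorname{diag}(1+p,(1+p)^{-1})$ give trace $p^3$.

We therefore work over the order $R$ generated by $\mathcal G$ on $U\oplus U'$. Both Selmer complexes are specialisations of one square matrix over $R\otimes B$ (§3). The main step (§2) shows that the $K_1$-class of such a specialisation is controlled by characteristic polynomials, although $B$ is not commutative.

Selmer complexes with non-commutative coefficients come from Fukaya and Kato [FK]; see also [Ne]. The ideals $\mathfrak a_{ij}$ in the proof of case (b) are modelled on the generalised matrix algebras of Bellaïche and Chenevier [BC].

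## 2. A Brauer–Nesbitt theorem for K₁

In this section $B$ is any left and right Noetherian $\mathcal O$-algebra without $\varpi$-torsion whose Jacobson radical contains $\varpi$.

An *order* is an $\mathcal O$-algebra $R$ that is free of finite rank. An *$R$-lattice* is a left $R$-module that is $\mathcal O$-free of finite rank. For $R$-lattices of rank $d$, write $U\equiv_nU'$ if
$$\det(1-zr\mid U)\equiv\det(1-zr\mid U')\pmod{\varpi^n}\qquad\text{for all }r\in R.$$
By Amitsur's formula [Am], the coefficients of $\det(1-\sum z_ir_i)$ are universal integer polynomials in the coefficients of the characteristic polynomials of words in the $r_i$. So the condition can be checked on a multiplicatively closed spanning set of $R$, and it survives extension of $\mathcal O$.

An element $\phi\in M_a(R\otimes B)$ gives a matrix $\phi_U\in M_a(\operatorname{End}U\otimes B)\cong M_{ad}(B)$. We say that a square matrix $\Phi$ *has exponent $\le\theta$* if it is invertible over $B[1/p]$ and $\varpi^\theta\Phi^{-1}$ has entries in $B$. We use three elementary facts.

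* **(F1)** Over a Noetherian ring, one-sided inverses of square matrices are two-sided. Hence a matrix over $B$ has exponent $\le\theta$ exactly when $\varpi^\theta$ kills its cokernel. Also, a block triangular matrix is invertible exactly when its diagonal blocks are, and its inverse is then block triangular.
* **(F2)** Suppose $\Phi$ has exponent $\le\theta$ and $E$ has entries in $\varpi^{\theta'}B$, with $\theta'>\theta$. Then $\Phi+E=\Phi(1+\Phi^{-1}E)$ has exponent $\le\theta$.
* **(F3)** For $m>0$, a matrix congruent to $1$ modulo $\varpi^m$ has the same class in $K_1(B)$ as an element of $1+\varpi^mB$. This is Gaussian elimination.

**Theorem 2.1.** *Let $U\equiv_nU'$ be $R$-lattices of rank $d$. Let $\phi\in M_a(R\otimes B)$, and suppose that $\phi_U$ has exponent $\le\theta$, where $\theta\in\mathbb Z_{\ge0}$. Define $m$ by one of these rules.*

* *(a) If $\theta=0$, let $m=n$.*
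* *(b) If $U=\bigoplus U_i$, with the $U_i/\varpi$ absolutely simple and pairwise non-isomorphic, and $\phi_{U_i}$ has exponent $\le\theta_i\in\mathbb Z_{\ge 0}$, let $m=n-\sum\theta_i$.*
* *(c) In general, let $m=n-2d^4\theta$, and allow a finite extension of $\mathcal O$.*

*If $m>0$, then $\phi_{U'}$ is invertible over $B[1/p]$, and over $B$ in case (a). Moreover $[\phi_{U'}]=[\phi_U][u]$ in $K_1(B[1/p])$ for some $u\in1+\varpi^mB$.*

The bounds (a) and (b) of this theorem are sharp. Take $B=\mathcal O$. Let $R$ consist of the pairs $(\operatorname{diag}(y_1,y_2),x)$ with $x\in M_2(\mathcal O)$, $x_{21}\equiv0$ and $x_{ii}\equiv y_i$ modulo $\varpi^n$. For
$$\phi=\left(\begin{pmatrix}\varpi^{\theta_1}&0\\0&\varpi^{\theta_2}\end{pmatrix},\begin{pmatrix}\varpi^{\theta_1}&1\\ \varpi^n&\varpi^{\theta_2}\end{pmatrix}\right)$$
the ratio of determinants is $1-\varpi^{n-\theta_1-\theta_2}$. We do not claim that the constant $2d^4$ is optimal.

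### 2.1. Preliminaries

Replacing $B$ by $M_a(B)$, we may assume that $a=1$. Replacing $R$ by its image, we may assume that $R\subset\operatorname{End}U\times\operatorname{End}U'$.

Call an order *separable* if it is a product of matrix algebras over rings of integers of unramified extensions of $K$. Call it *split* if it is a product of matrix algebras over $\mathcal O$. Subalgebras always contain $1$. The next lemma is the Wedderburn–Malcev theorem in this setting.

**Lemma 2.2.** *An order $R$ with Jacobson radical $J$ has a separable subalgebra $R_0$ with $R_0/\varpi\xrightarrow{\sim}R/J$. It can be chosen to contain any given split subalgebra $R_1$.*

*Proof.* Lift a system of matrix units from $R/J$. The diagonal corner rings are local with finite residue fields. In one corner for each simple factor, lift a generator of the residue field by Hensel's lemma. This gives $R_0$.

Lift $R_1\to R/J$ to a homomorphism $\iota:R_1\to R_0$, again by lifting matrix units. Let $e^i_{bc}$ be the matrix units of $R_1$, and put $w=\sum_{i,b}e^i_{b1}\iota(e^i_{1b})$. Then $w\in1+J$, and $xw=w\iota(x)$ for $x\in R_1$. So $R_1\subset wR_0w^{-1}$. ∎

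**Lemma 2.3.** *Suppose that $U\equiv_1U'$, that $R$ acts faithfully on $U\oplus U'$, and that $R_0\subset R$ is separable. Then $U\cong U'$ as $R_0$-modules, and $U$ is faithful over $R_0$.*

*If $\phi_0\in R_0\otimes B$ and $(\phi_0)_U$ has exponent $\le\theta$, then $\phi_0$ is invertible in $R_0\otimes B[1/p]$ and $\varpi^\theta\phi_0^{-1}\in R_0\otimes B$.*

*Proof.* An $R_0$-lattice is determined by the ranks of the central idempotents $e$ on it. The rank of $e$ is the degree of $\det(1-ze)$ modulo $\varpi$. This gives the isomorphism, and faithfulness follows.

The regular module $R_0$ is therefore a direct summand of a power of $U$. So left multiplication by $\phi_0$ on $R_0\otimes B$ has exponent $\le\theta$. Apply its inverse to $1$. ∎

### 2.2. Proof of case (a)

Choose $R_0$ as in Lemma 2.2. Write $\phi=\phi_0+\psi$ with $\phi_0\in R_0\otimes B$ and $\psi\in J\otimes B$.

Modulo $\varpi$, the matrices $\phi_U$ and $(\phi_0)_U$ are block triangular for the filtration $J^i(U/\varpi)$, with the same diagonal blocks. By (F1), $(\phi_0)_U$ is invertible modulo $\varpi$, hence over $B$. By Lemma 2.3, $\phi_0$ is a unit, and $(\phi_0)_U$ is conjugate to $(\phi_0)_{U'}$. So we may replace $\phi$ by $\phi_0^{-1}\phi\in1+J\otimes B$.

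Since a power of $J$ lies in $\varpi R$, the set $1+J\otimes B$ is a group. If $x=\sum_jr_j\otimes b_j$ with $r_j\in J^i$, then
$$(1+x)\prod_j(1+r_j\otimes b_j)^{-1}\in1+J^{2i}\otimes B.$$
A power of $J$ lies in $\varpi^nR$. Hence $\phi$ is congruent modulo $\varpi^n$ to a finite product of elements $1+r\otimes b$ with $r\in J$ and $b\in B$.

Let $C=(\mathcal O/\varpi^n)[z]$. For $r\in J$, the matrices $1+zr_U$ and $1+zr_{U'}$ over $C$ are unipotent, and by hypothesis they have the same determinant. We have $SK_1(C)=SK_1(k[z])=0$, because $\varpi C$ is nilpotent and $k[z]$ is Euclidean. So the two matrices have the same class in $K_1(C)$.

Now apply the ring homomorphism $C\to B/\varpi^n$, $z\mapsto b$. It shows that $(1+r\otimes b)_U$ and $(1+r\otimes b)_{U'}$ have the same class in $K_1(B/\varpi^n)$. Therefore $[\phi_U]=[\phi_{U'}]$ in $K_1(B/\varpi^n)$.

Elementary matrices lift from $B/\varpi^n$ to $B$. So $[\phi_{U'}][\phi_U]^{-1}\in K_1(B)$ is represented by a matrix congruent to $1$ modulo $\varpi^n$. Apply (F3). ∎

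### 2.3. Proof of case (b)

Choose $R_0$ as in Lemma 2.2. Since $U$ is faithful over $R_0$, the simple $R$-modules are exactly the $U_i/\varpi$. So $R_0\to\prod\operatorname{End}U_i$ is an isomorphism modulo $\varpi$, hence an isomorphism. Thus $R=R_0\oplus I$, where $I$ is the annihilator of $U$.

Identify $U'$ with $U$ as an $R_0$-module. The image of $I$ in $\operatorname{End}U'$ is an $R_0$-bimodule, so it has the form
$$\bigoplus_{i,j}\mathfrak a_{ij}\operatorname{Hom}(U_j,U_i)$$
for ideals $\mathfrak a_{ij}\subset\mathcal O$. Since $I$ is closed under multiplication, $\mathfrak a_{ij}\mathfrak a_{jl}\subset\mathfrak a_{il}$. Elements of $I$ have trace $0$ on $U$, hence trace in $\varpi^n\mathcal O$ on $U'$. Applying this to multiples of a diagonal matrix unit gives $\mathfrak a_{ii}\subset\varpi^n\mathcal O$.

Write $\phi=\phi_0+\psi$ with $\phi_0\in R_0\otimes B$ and $\psi\in I\otimes B$. Then
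$$\phi_{U'}=\phi_U(1+Y),\qquad Y=\phi_U^{-1}\psi_{U'}.$$
The block $Y_{ij}$ has entries in $\mathfrak b_{ij}B$, where $\mathfrak b_{ij}=\varpi^{-\theta_i}\mathfrak a_{ij}$.

Give a walk $i_0,i_1,\dots,i_l$ with $l\ge1$ the weight $\mathfrak b_{i_0i_1}\cdots\mathfrak b_{i_{l-1}i_l}$. A simple cycle leaves each index at most once, so its weight lies in $\varpi^{n-\sum\theta_i}\mathcal O=\varpi^m\mathcal O$. Every closed walk decomposes into simple cycles, so its weight also lies in $\varpi^m\mathcal O$. Let $\mathfrak c_{ij}\subset K$ be the sum of the weights of all walks from $i$ to $j$. Then
$$\mathfrak b_{ij}\subset\mathfrak c_{ij},\qquad\mathfrak c_{ij}\mathfrak c_{jl}\subset\mathfrak c_{il},\qquad\mathfrak c_{ii}\subset\varpi^m\mathcal O.$$

Perform block Gaussian elimination on $1+Y$ over $B[1/p]$. The pivot $1+Y_{11}$ is congruent to $1$ modulo $\varpi^m$, so it is invertible over $B$. The remaining matrix is $1+Y'$, where
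$$Y'_{ij}=Y_{ij}-Y_{i1}(1+Y_{11})^{-1}Y_{1j}$$
again has entries in $\mathfrak c_{ij}B$. By induction, $1+Y$ is invertible over $B[1/p]$, and its class is a product of classes of matrices congruent to $1$ modulo $\varpi^m$. Apply (F3). ∎

### 2.4. Proof of case (c)

We now make finitely many finite extensions of $\mathcal O$, extending scalars in all objects. The hypotheses on $B$ persist. We keep $\varpi$ for the original uniformiser and write $\mathfrak m$ for the current maximal ideal. For $s\in\mathbb Q$, the symbol $\varpi^s$ denotes an element whose valuation is $s$ times that of $\varpi$.

The key lemma says that every order is close to a split order, inside an enlargement of controlled size.

**Lemma 2.4.** *Let $R$ be an order of rank at most $\nu$, where $\nu\ge2$. Let $R_0\subset R$ be split and let $t\in\mathbb Q_{\ge0}$. After a finite extension of $\mathcal O$, there are an order $\tilde R$ with $R\subset\tilde R\subset R[1/p]$ and a split subalgebra $\tilde R_0\subset\tilde R$ containing $R_0$ such that*
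$$\varpi^{(\nu-1)t}\tilde R\ \subset\ R\ \subset\ \tilde R_0+\varpi^t\tilde R.$$

*Proof.* We use descending induction on $\operatorname{rk}R_0$, which is at most $\nu$.

*Step 1: a family of enlargements.* Choose one primitive idempotent $e_i$ in each factor of $R_0$, and a finite spanning set of each $e_iRe_j$. When $i=j$, extend $\mathcal O$ and replace each spanning element $x$ by $x-\lambda e_i$, where $\lambda$ is an eigenvalue of $x$ on $e_iRe_i$. The new element is not invertible in $e_iR[1/p]e_i$.

Let $\mathcal X$ be the set of all the resulting elements, and let $V=\sum_{x\in\mathcal X}R_0xR_0$. Then $R=R_0+V$. With $V^0=R_0$, define for rational $s\ge0$
$$L_j(s)=\sum_{l=0}^j\varpi^{-ls}V^l,\qquad R(s)=\bigcup_jL_j(s).$$
Then $R(s)$ is a ring containing $R$, and $R(0)=R$. Call $s$ *admissible* if $R(s)$ is finitely generated over $\mathcal O$.

*Step 2: a largest admissible value.* Suppose $s$ is admissible. We have $L_{j+1}(s)=R_0+\varpi^{-s}VL_j(s)$. So the images of the $L_j(s)$ in $R(s)/\mathfrak mR(s)$ increase strictly until they fill that space. The first image is non-zero and the space has dimension at most $\nu$. By Nakayama's lemma, $R(s)=L_{\nu-1}(s)$. Hence
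$$\varpi^{(\nu-1)s}R(s)\subset R\subset R_0+\varpi^sR(s). \tag{2.1}$$

Conversely, if $L_{\nu-1}(s)=L_\nu(s)$, the recursion shows that $s$ is admissible. So $s$ is admissible exactly when the two full lattices $L_{\nu-1}(s)\subset L_\nu(s)$ have the same covolume.

Fix spanning sets of the $V^l$. The valuation of each covolume is the least valuation of a maximal minor. It is therefore the minimum of finitely many affine functions of $s$ with rational coefficients. Two such functions agree on a finite union of closed subintervals of $[0,t]$ with rational endpoints. Since $0$ is admissible, there is a largest admissible $s\in[0,t]$.

If $s=t$, then (2.1) proves the lemma. Assume $s<t$.

*Step 3: the split part grows.* Extend $\mathcal O$ to contain $\varpi^s$. Then make an unramified extension so that $R(s)/J$ is a product of matrix algebras over $\mathcal O/\mathfrak m$, where $J$ is the radical of $R(s)$. We claim that $R_0\to R(s)/J$ is not surjective.

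Suppose it is. Then $e_iR(s)e_j\subset J$ for $i\ne j$, and every non-unit of $e_iR(s)e_i$ lies in $J$. So $\varpi^{-s}x\in J$ for all $x\in\mathcal X$, and
$$(\varpi^{-s}V)^\nu\subset J^\nu\subset\mathfrak mR(s).$$
For small rational $\epsilon>0$ and all $l\ge0$, it follows after adjoining $\varpi^\epsilon$ (and keeping the same $\mathfrak m$) that
$$\varpi^{-l(s+\epsilon)}V^l\subset\varpi^{-l\epsilon}\mathfrak m^{\lfloor l/\nu\rfloor}R(s)\subset\varpi^{-\nu\epsilon}R(s).$$
So $s+\epsilon$ is admissible. This contradiction proves the claim.

The map $R_0/\mathfrak m\to R(s)/J$ is injective, since $J$ contains no non-zero idempotent. So Lemma 2.2 gives a split subalgebra $R_1$ of $R(s)$ that contains $R_0$ and has larger rank. By induction applied to $(R(s),R_1,t-s)$, there are $\tilde R$ and $\tilde R_0\supset R_1$ with
$$\varpi^{(\nu-1)(t-s)}\tilde R\subset R(s)\subset\tilde R_0+\varpi^{t-s}\tilde R.$$
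Combine this with (2.1). ∎

**Lemma 2.5.** *Suppose that $U$ has rank $d$ and that $\phi_U$ has exponent $\le\theta$. Let $\theta'>\theta$ be rational. For every $R$-lattice $\tilde U$ spanning $U[1/p]$, the matrix $\phi_{\tilde U}$ has exponent $\le\theta+(d-1)\theta'$.*

*Proof.* Choose a basis $(u_i)$ of $U$ such that $(\varpi^{a_i}u_i)$ is a basis of $\tilde U$, with $a_1\le\dots\le a_d$. Let $\Phi$ be the matrix of $\phi$ in the basis $(u_i)$. Passing to a basis $(\varpi^{b_i}u_i)$ multiplies the $(i,j)$ entry by $\varpi^{b_j-b_i}$. Since $\tilde U$ is stable, $\Phi_{ij}\in\varpi^{a_i-a_j}B$.

Divide the indices into blocks by cutting wherever $a_{i+1}-a_i\ge\theta'$. Write $\Phi=D+E$, with $D$ block upper triangular and $E$ strictly block lower triangular. Then $\varpi^{\theta'}$ divides $E$. By (F2), $D$ has exponent $\le\theta$. By (F1), $D^{-1}$ is block upper triangular.

Put $c_1=0$, $c_{i+1}-c_i=\min(a_{i+1}-a_i,\theta')$ and $b_i=a_i-c_i$. The $b_i$ are non-decreasing and constant on blocks. So in the basis $(\varpi^{b_i}u_i)$, the matrix $D$ still has exponent $\le\theta$. In this basis each non-zero entry $E_{ij}$ is divisible by $\varpi^{c_i-c_j}$, hence by $\varpi^{\theta'}$. By (F2), $\phi$ has exponent $\le\theta$ in this basis.

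Passing to the basis of $\tilde U$ multiplies entries by $\varpi^{c_j-c_i}$, and $|c_j-c_i|\le(d-1)\theta'$. ∎

We now prove case (c). By case (a) we may assume $\theta>0$. Put
$$\nu=2d^2,\qquad\theta'=\frac{\nu\theta}{\nu-1},\qquad t=d\theta',$$
so that $(\nu-1)t=2d^3\theta$. Apply Lemma 2.4 with $R_0=\mathcal O$. Put $\tilde U=\tilde RU$ and $\tilde U'=\tilde RU'$.

If $r\in\tilde R$, then $\varpi^{2d^3\theta}r\in R$. The coefficients of a characteristic polynomial are homogeneous of degree at most $d$. So the characteristic polynomials of $r$ on $\tilde U$ and $\tilde U'$ are congruent modulo $\varpi^{n-2d^4\theta}=\varpi^m$.

Write $\phi=\phi_0+\varpi^t\psi$ with $\phi_0\in\tilde R_0\otimes B$ and $\psi\in\tilde R\otimes B$. By Lemma 2.5, $\phi_{\tilde U}$ has exponent $\le t_0$, where $t_0=\theta+(d-1)\theta'<t$. By (F2), so does $(\phi_0)_{\tilde U}$. Lemma 2.3 gives $\varpi^{t_0}\phi_0^{-1}\in\tilde R_0\otimes B$. Thus
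$$\phi=\phi_0\,\eta,\qquad\eta=1+\varpi^t\phi_0^{-1}\psi\in1+\mathfrak m\tilde R\otimes B.$$

By Lemma 2.3, the matrices $(\phi_0)_{\tilde U}$ and $(\phi_0)_{\tilde U'}$ are conjugate. By case (a), applied to $\tilde R$ with modulus $\varpi^m$, we have $[\eta_{\tilde U'}]=[\eta_{\tilde U}][u]$ with $u\in1+\varpi^mB$. Finally, $\phi_U$ and $\phi_{U'}$ are conjugate over $K$ to $\phi_{\tilde U}$ and $\phi_{\tilde U'}$. This proves the formula. Invertibility of $\phi_{U'}$ descends to the original coefficients by faithful flatness. ∎

## 3. Selmer complexes over an order

Again let $B=\Lambda_\Sigma$. We recall the standard formalism [FK, §1.3], [BV, §1].

A bounded complex $Q$ of finitely generated projective $\Lambda$-modules that is acyclic over $B[1/p]$ has a class in the relative group $K_0(\Lambda,B[1/p])$. A *characteristic element* of $Q$ is a preimage of that class in $K_1(B[1/p])$. If $Q_{\rm ev}$ and $Q_{\rm odd}$ are free, the Whitehead torsion is one. This is the class of $d+\sigma:Q_{\rm ev}\to Q_{\rm odd}$, where $\sigma$ is a contraction over $B[1/p]$.

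We normalise signs so that the boundary map $\partial:K_1(B[1/p])\to K_0(\mathfrak M_H(G))$ satisfies $\partial[s]=[\Lambda/\Lambda s]$ for $s\in\Sigma$. It then sends a characteristic element of $Q$ to $\sum_i(-1)^{i+1}[H_i(Q)]$.

Let $R$ be an order. A *family over $R$* is a finitely generated projective right $R$-module $\mathbf T$ with a continuous $R$-linear $\mathcal G$-action and $\mathcal G_v$-stable $R$-direct summands $\mathbf T_v^+$ for $v\mid p$. Each $R$-lattice $U$ gives a datum $T_U=\mathbf T\otimes_RU$.

Put $\mathcal R=R\otimes\Lambda$. This is a compact Noetherian semiperfect ring. For a discrete left $\mathcal R$-module $N$, give $T_N=\mathbf T\otimes_RN$ the diagonal $\mathcal G$-action. Using continuous cochains, define
$$C(N)=\operatorname{Cone}\Big(C^\bullet(\mathcal G,T_N)\to\bigoplus_{v\in S_0}C^\bullet(\mathcal G_v,T_{N,v}^-)\Big)[-1].$$
The *Selmer complex* of $T_U$ is $C(U\otimes\Lambda^\vee)^\vee$, indexed homologically. It depends only on the datum $T_U$. We assume:

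**(Bal)** $\delta(T_N)=0$ for every simple $\mathcal R$-module $N$.

**Proposition 3.1.** *Under (Bal), there is a matrix $\phi\in M_a(R\otimes B)$ with the following properties for every $R$-lattice $U$.*

1. *$\operatorname{coker}\phi_U\cong B\otimes_\Lambda X(T_U)$. In particular, $\phi_U$ has exponent $\le\theta$ if and only if $\theta(T_U)\le\theta$.*
2. *If $\theta(T_U)<\infty$, then $[\phi_U]$ is a characteristic element of the Selmer complex of $T_U$, and*
$$\partial[\phi_U]=\chi(T_U)-[Y_U].$$
*Here $Y_U$ is finitely generated over $\mathcal O[[H]]$, and $Y_U=0$ under (N).*
3. *If $G$ is a power of $\mathbb Z_p$ and (N) holds, then $\det\phi_U$ generates the $\Lambda$-ideal $\operatorname{char}X(T_U)\prod_{v\in S_0}\operatorname{char}E_v(T_U)$.*

*Proof.* The facts on Galois cohomology used below are in [NSW, Chapters VII–VIII].

*Step 1: a perfect complex.* This step follows [FK, 1.6.5]. Let $Q=C(\mathcal R^\vee)^\vee$, a complex of compact left $\mathcal R$-modules. The functor $M\mapsto C^i(M^\vee)^\vee$ is exact on finitely generated right $\mathcal R$-modules. So it equals $M\mapsto M\otimes_{\mathcal R}Q_i$, and $Q_i$ is flat.

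Let $\mathcal J$ be the radical of $\mathcal R$. The groups $H_i(Q/\mathcal JQ)$ are finite, because $\mathcal R/\mathcal J$ is finite. Suppose that $H_j(Q)$ is finitely generated for $j<i$. Then the spectral sequence
$$\operatorname{Tor}^{\mathcal R}_l(\mathcal R/\mathcal J,H_j(Q))\Rightarrow H_{l+j}(Q/\mathcal JQ)$$
shows that $H_i(Q)/\mathcal JH_i(Q)$ is finite. By the topological Nakayama lemma and induction, every $H_i(Q)$ is finitely generated.

The groups $\mathcal G$ and $\mathcal G_v$ have $p$-cohomological dimension at most $2$. So $H_i(M\otimes_{\mathcal R}Q)=0$ for $i>3$ and all $M$. Hence $Q$ is quasi-isomorphic to a complex
$$P=[P_3\xrightarrow{d_3}P_2\xrightarrow{d_2}P_1\xrightarrow{d_1}P_0]$$
of finitely generated projective $\mathcal R$-modules.

For finite $N$, the complex $\operatorname{Hom}_{\mathcal R}(P,N)$ computes $C(N)$. With $U^*=\operatorname{Hom}(U,\mathcal O)$, the complex $P_U=U^*\otimes_RP$ represents the Selmer complex of $T_U$. Write $A_U=T_U\otimes K/\mathcal O$. Shapiro's lemma and the long exact sequence of the cone give
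$$0\to X(T_U)\to H_1(P_U)\to\bigoplus_{v\in S_0}E_v(T_U)\to A_U(F_\infty)^\vee\to H_0(P_U)\to0. \tag{3.1}$$

*Step 2: the Euler characteristic.* For simple $N$, Tate's global and local Euler characteristic formulas give
$$\sum_i(-1)^i\dim\operatorname{Hom}_{\mathcal R}(P_i,N)=\sum_{v\mid\infty}\dim T_N^{\mathcal G_v}-[F:\mathbb Q]\dim T_N+\sum_{v\mid p}[F_v:\mathbb Q_p]\dim T_{N,v}^-.$$
The right side is $\delta(T_N)=0$. A finitely generated projective $\mathcal R$-module is determined by the dimensions of its spaces of maps to simple modules. So $P_0\oplus P_2\cong P_1\oplus P_3$. After adding a complex $P'\xrightarrow{\rm id}P'$ in degrees $2$ and $1$, we may assume that both sides are free of rank $a$.

*Step 3: the outer differentials split over $B$.* Taking $U=R^*$ in (3.1) shows that $H_0(P)$ is finitely generated over $\mathcal O$. So $d_1$ becomes split surjective over $R\otimes B$.

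Let $Z$ be the cokernel of $\operatorname{Hom}_{\mathcal R}(d_3,\mathcal R)$, and put $Z_U=Z\otimes_RU$. For finite $N$ we have
$$Z\otimes_{\mathcal R}N=H^3(C(N))=\operatorname{coker}\Big(H^2(\mathcal G,T_N)\to\bigoplus_{v\in S_0}H^2(\mathcal G_v,T_{N,v}^-)\Big).$$
The maps $H^2(\mathcal G_v,T_N)\to H^2(\mathcal G_v,T_{N,v}^-)$ are surjective. By the Poitou–Tate sequence, this cokernel is a quotient of $H^0(F,T_N^\vee(1))^\vee$.

Take $N=(U/\varpi^j)[\operatorname{Gal}(L/F)]$, where $L\subset F_\infty$ is finite and Galois over $F$. We obtain
$$\big|Z_U\otimes_\Lambda(\mathcal O/\varpi^j)[\operatorname{Gal}(L/F)]\big|\le\big|H^0(F_\infty,T_U^\vee(1))[\varpi^j]\big|.$$
The bound is independent of $L$. So $Z_U$ is finitely generated over $\mathcal O$, and it is finite if $H^0(F_\infty,T_U^\vee(1))$ is finite. In particular $Z=Z_R$ is $\Sigma$-torsion. So the dual of $d_3$ becomes surjective over $R\otimes B$, and $d_3$ becomes split injective.

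*Step 4: the matrix.* Over $R\otimes B$, choose a section $\sigma_0$ of $d_1$ and a retraction $\sigma_2$ of $d_3$. Let $\phi$ be the matrix, acting on row vectors, of
$$P_0\oplus P_2\to P_1\oplus P_3,\qquad(x_0,x_2)\mapsto(\sigma_0x_0+d_2x_2,\ \sigma_2x_2).$$
This map is the direct sum of two isomorphisms and of $d_2:\ker\sigma_2\to\ker d_1$. Applying $U^*\otimes_R-$ preserves this decomposition and gives the matrix $\phi_U$. Hence
$$\ker\phi_U\cong B\otimes_\Lambda H_2(P_U),\qquad\operatorname{coker}\phi_U\cong B\otimes_\Lambda H_1(P_U).$$
Also $H_3(P_U)=0$, since it is a $\Sigma$-torsion submodule of a projective module. Assertion 1 now follows from (3.1) and (F1).

If $\theta(T_U)<\infty$, then $\phi_U$ is invertible over $B[1/p]$. So $P_U$ is acyclic over $B[1/p]$. The maps $\sigma_0,\sigma_2$ extend to a contraction, and $[\phi_U]$ is the Whitehead torsion. The module $Y_U=H_2(P_U)$ is $\Sigma$-torsion because $\phi_U$ is injective. The formula in assertion 2 follows from (3.1).

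*Step 5: vanishing under (N).* For a $\Lambda$-module $M$ finitely generated over $\mathcal O$, we have $\operatorname{Ext}^i_\Lambda(M,\Lambda)=0$ for $i<\dim G$. If $M$ is finite, this also holds for $i=\dim G$ [Ja, Corollary 2.6]. So (N) gives $\operatorname{Ext}^1_\Lambda(Z_U,\Lambda)=0$.

Let $D$ be the cokernel of $d_3$ on $P_U$. Then $Z_U$ is the Auslander transpose of $D$, so this Ext group is the kernel of the map from $D$ to its $\Lambda$-bidual. Thus $D$ embeds in a free module. Its submodule $H_2(P_U)$ therefore vanishes whenever it is torsion. This completes assertion 2.

For assertion 3, both sides are zero if $X(T_U)$ is not torsion. Otherwise $\phi_U$ is the Whitehead torsion of $P_U$ over the fraction field of $\Lambda$. Its determinant then generates $\prod_i(\operatorname{char}H_i(P_U))^{(-1)^{i+1}}$. Here $H_2(P_U)=H_3(P_U)=0$, and $A_U(F_\infty)^\vee$ is pseudo-null by (N). Apply (3.1). ∎

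## 4. Passage to the canonical elements

In this section $G$ has no element of order $p$. Then $B$ and $B/\varpi$ are Noetherian of finite global dimension. So their $K_1$-groups can be computed using automorphisms of arbitrary finitely generated modules.

**Lemma 4.1** (compare [BV, §2]). *If a $\Lambda$-module $M$ is finitely generated over $\mathcal O[[H]]$ and killed by a power of $\varpi$, then (1.1) has trivial class. Consequently $M\mapsto\operatorname{ch}(M/M[\varpi^\infty])$ defines a homomorphism $K_0(\mathfrak M_H(G))\to K_1(B)$ extending the Burns–Venjakob map.*

*Proof.* By dévissage we may assume $\varpi M=0$. The class then lies in the image of the restriction-of-scalars map $K_1(B/\varpi)\to K_1(B)$. That map is trivial. Indeed, any $\bar g\in\mathrm{GL}_l(B/\varpi)$ lifts to $g\in\mathrm{GL}_l(B)$. The sequence
$$0\to B^l\xrightarrow{\varpi}B^l\to(B/\varpi)^l\to0$$
shows that the image of $[\bar g]$ is $[g][g]^{-1}=1$.

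Now apply $M\mapsto M/M[\varpi^\infty]$ to a short exact sequence in $\mathfrak M_H(G)$. The result is a complex of modules finitely generated over $\mathcal O[[H]]$, whose homology is killed by a power of $\varpi$. Multiplicativity follows from the first assertion. ∎

**Lemma 4.2.** *If $u\in1+\varpi^mB$ with $m>0$, then $\operatorname{ch}(\partial[u])$ is trivial in $K_1(B/\varpi^m)$.*

*Proof.* Write $u=s^{-1}s'$ with $s\in\Sigma$ and $s'\in s+\varpi^m\Lambda\subset\Sigma$. Put $M=\Lambda/\Lambda s$ and $M'=\Lambda/\Lambda s'$. Then $\partial[u]=[M']-[M]$, and $M/\varpi^m=M'/\varpi^m$ as $\Lambda$-modules.

We claim that $M$ and $M'$ are projective over $\mathcal O[[H]]$. This is a form of Weierstrass preparation; compare [Ve]. Let $\mathfrak j$ be the radical of $\mathcal O[[H]]$. Since $\Lambda$ is flat over $\mathcal O[[H]]$, the group $\operatorname{Tor}_1^{\mathcal O[[H]]}(\mathcal O[[H]]/\mathfrak j,M)$ is the kernel of right multiplication by $s$ on $\Lambda/\mathfrak j\Lambda$.

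Choose a closed subgroup $\Gamma\subset G$ mapping isomorphically onto $G/H$. The ideal $\mathfrak j\Lambda$ is two-sided, and $\Lambda/\mathfrak j\Lambda$ is a free left $k[[\Gamma]]$-module of finite rank. Right multiplication by $s$ is $k[[\Gamma]]$-linear with finite cokernel $M/\mathfrak jM$, so it is injective. The Tor group therefore vanishes. As $\mathcal O[[H]]$ is Noetherian and semiperfect, $M$ is projective. The same argument applies to $M'$.

So for $M$ and $M'$, the map (1.1) is an automorphism of a finitely generated projective $B$-module. Its image in $K_1(B/\varpi^m)$ is the class of its reduction modulo $\varpi^m$. That reduction depends only on the $\Lambda$-module $M/\varpi^m=M'/\varpi^m$. ∎

## 5. Proofs of the main results

**Proof of Theorem A.** Let $R$ be the image of $\mathcal O[\mathcal G]$ in $\operatorname{End}U\times\operatorname{End}U'$. By Chebotarev's theorem and Amitsur's formula, $U\equiv_nU'$ in the sense of §2.

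Put $\mathbf T=T\otimes R$ and $\mathbf T_v^+=T_v^+\otimes R$, with $\mathcal G$ acting diagonally on the left. This family specialises to $T\otimes U$ and $T\otimes U'$.

Let $N$ be a simple $\mathcal R$-module, so that $T_N=T\otimes N$. Since $T$ is balanced, every complex conjugation has eigenspaces of equal dimension on $T\otimes N$. Both sums defining $\delta(T_N)$ therefore equal $\frac12[F:\mathbb Q]\operatorname{rk}T\dim N$. So (Bal) holds.

Let $\phi$ be the matrix of Proposition 3.1. By assertion 1 of that proposition, Theorem 2.1 applies with the stated $m$. So $\phi_{U'}$ is invertible over $B[1/p]$, and over $B$ in case (a). This gives $\theta(T_{U'})<\infty$, and $\theta(T_{U'})=0$ in case (a). Moreover
$$[\phi_{U'}]=[\phi_U][u],\qquad u\in1+\varpi^mB.$$
This is conclusion 2. In case (c) we use that $B$, the Selmer complexes and the Selmer groups all commute with finite extension of $\mathcal O$.

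Write $u=s^{-1}s'$ with $s,s'\in\Sigma$ and apply $\partial$. We obtain
$$\chi(T_{U'})-[Y_{U'}]=\chi(T_U)-[Y_U]+[\Lambda/\Lambda s']-[\Lambda/\Lambda s]. \tag{5.1}$$
The $\mu$-invariant is additive on $\mathfrak M_H(G)$ and vanishes on modules finitely generated over $\mathcal O[[H]]$. So (5.1) gives $\mu(X(T_{U'}))=\mu(X(T_U))$. An extension of $\mathcal O$ multiplies both sides by the same ramification index, so conclusion 1 follows.

Under (N) we have $Y_U=Y_{U'}=0$. Applying $\operatorname{ch}$ to (5.1) and using Lemmas 4.1 and 4.2 gives conclusion 3. ∎

**Proof of Corollary B.** Take $T=T_f$, $U=\mathcal O(\psi_1)\oplus\mathcal O(\psi_2)$ and $U'=T_h$. By Chebotarev's theorem, the traces are congruent on all of $\mathcal G$. Since $2\det g=(\operatorname{tr}g)^2-\operatorname{tr}g^2$ and $p$ is odd, $U\equiv_nU'$.

Complex conjugation has trace $0$ on $T_h$, so $\psi_1\not\equiv\psi_2\pmod\varpi$. Theorem A(b) therefore applies, and $\mathcal L(T_U)=\mathcal L(T_f(\psi_1))\mathcal L(T_f(\psi_2))$.

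Under the hypotheses of Lim and Qin, $\theta(T_f(\xi_i))=0$. After reordering, $\psi_i\equiv\xi_i\pmod\varpi$. Theorem A(a) with $d=n=1$ then gives $\theta_i=0$. ∎

**Proof of Theorem C.** Define $R$ as in the proof of Theorem A. For $v\mid p$, let $R_v\subset R$ be the image of $\mathcal O[\mathcal G_v]$. Consider the central idempotent of $R_v/\operatorname{rad}R_v$ that acts as $1$ exactly on the constituents of $(U_v^+\oplus U_v'^+)/\varpi$. Lift it to an idempotent $e_v\in R_v$.

An idempotent endomorphism of a lattice that is nilpotent modulo $\varpi$ is zero. So by the first hypothesis, $e_v$ acts as $1$ on $U_v^+$ and $U_v'^+$, and as $0$ on $U_v^-$ and $U_v'^-$. Hence $e_vU=U_v^+$ and $e_vU'=U_v'^+$. It follows that $(1-e_v)R_ve_v=0$.

Thus $\mathbf T=R$ with $\mathbf T_v^+=e_vR$ is a family over $R$, and it specialises to the data $U$ and $U'$. By Lemmas 2.2 and 2.3, the simple $R$-modules are the constituents $W$ of $U/\varpi$. They are absolutely simple, so the simple $\mathcal R$-modules are the $W\otimes V$ with $V$ a simple $k[[G]]$-module. The second hypothesis is therefore (Bal). The rest of the proof of Theorem A applies unchanged. ∎

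**Proof of Theorem D.** Take $R$ and $\phi$ as in the proof of Theorem A; their construction does not use $\theta<\infty$. The ring $B[[z]]$ satisfies the hypotheses of §2, and $1-z\phi_U$ is invertible over it. Apply Theorem 2.1(a) to $1-z\phi$ and take determinants. This gives
$$\det(1-z\phi_{U'})\equiv\det(1-z\phi_U)\pmod{\varpi^nB[[z]]}.$$
Comparing coefficients of $z^{ad}$ gives $\det\phi_{U'}\equiv\det\phi_U\pmod{\varpi^nB}$.

By assertion 3 of Proposition 3.1, these determinants lie in $\Lambda$ and generate the two ideals. The element $\varpi$ is prime in $\Lambda$ and divides no element of $\Sigma$. So $\varpi^nB\cap\Lambda=\varpi^n\Lambda$, which completes the proof. ∎

## References

[Am] S. A. Amitsur, On the characteristic polynomial of a sum of matrices, *Linear and Multilinear Algebra* 8 (1980), 177–182.

[BC] J. Bellaïche, G. Chenevier, *Families of Galois representations and Selmer groups*, Astérisque 324 (2009).

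[Bu] D. Burns, Algebraic $p$-adic $L$-functions in non-commutative Iwasawa theory, *Publ. RIMS* 45 (2009), 75–87.

[BV] D. Burns, O. Venjakob, On descent theory and main conjectures in non-commutative Iwasawa theory, *J. Inst. Math. Jussieu* 10 (2011), 59–118.

[CFKSV] J. Coates, T. Fukaya, K. Kato, R. Sujatha, O. Venjakob, The $GL_2$ main conjecture for elliptic curves without complex multiplication, *Publ. Math. IHÉS* 101 (2005), 163–208.

[CG] J. Coates, R. Greenberg, Kummer theory for abelian varieties over local fields, *Invent. Math.* 124 (1996), 129–174.

[CH] J. Coates, S. Howson, Euler characteristics and elliptic curves II, *J. Math. Soc. Japan* 53 (2001), 175–235.

[FK] T. Fukaya, K. Kato, A formulation of conjectures on $p$-adic zeta functions in noncommutative Iwasawa theory, *Amer. Math. Soc. Transl. Ser. 2* 219 (2006), 1–85.

[GV] R. Greenberg, V. Vatsal, On the Iwasawa invariants of elliptic curves, *Invent. Math.* 142 (2000), 17–63.

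[Ja] U. Jannsen, Iwasawa modules up to isomorphism, *Adv. Stud. Pure Math.* 17 (1989), 171–207.

[JSV] S. Jha, S. Shekhar, R. Vangala, Iwasawa theory for Rankin–Selberg product at an Eisenstein prime, arXiv:2209.04482.

[L1] M. F. Lim, Comparing the $\pi$-primary submodules of the dual Selmer groups, *Asian J. Math.* 21 (2017), 1153–1182.

[L2] M. F. Lim, $\mathfrak M_H(G)$-property and congruence of Galois representations, arXiv:1602.02592.

[LQ] M. F. Lim, C. Qin, On characteristic elements modulo $p$ in non-commutative Iwasawa theory, arXiv:2412.13812.

[Ma] B. Mazur, Modular curves and the Eisenstein ideal, *Publ. Math. IHÉS* 47 (1977), 33–186.

[Ne] J. Nekovář, *Selmer complexes*, Astérisque 310 (2006).

[NSW] J. Neukirch, A. Schmidt, K. Wingberg, *Cohomology of Number Fields*, 2nd ed., Springer, 2008.

[Ve] O. Venjakob, A non-commutative Weierstrass preparation theorem and applications to Iwasawa theory, *J. Reine Angew. Math.* 559 (2003), 153–191.
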